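# A short proof of the Bayart–Ruzsa theorem on frequently hypercyclic weighted shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayart and Ruzsa characterized the frequently hypercyclic weighted shifts on $\ell^p(\mathbb Z)$ and $\ell^p(\mathbb Z_+)$. The hard implication in their theorem rests on a Khintchine-type recurrence theorem for difference sets. We replace that argument by one pointwise inequality: infinitely many moving averages of the indicator function of a return set have sum at most 2, so the set has density zero. We also prove the converse directly, so the proof relies on no quoted result.

## 1. Introduction

Let $I$ be $\mathbb Z$ or $\mathbb Z_+=\{0,1,2,\dots\}$, let $1\le p<\infty$, and let $w=(w_k)_{k\in I}$ be a bounded sequence of positive numbers. The weighted backward shift on the real or complex space $\ell^p(I)$ is given by $B_we_k=w_ke_{k-1}$, with $B_we_0=0$ when $I=\mathbb Z_+$.

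The *lower* and *upper densities* of $A\subset\mathbb Z_+$ are the lower and upper limits of $|A\cap[0,N)|/N$. The *upper Banach density* of $A\subset\mathbb Z$ is
$$\limsup_{N\to\infty}\ \max_{|J|=N}\frac{|A\cap J|}{N},$$
where $J$ runs over intervals of integers.

An operator $T$ is *frequently hypercyclic* if there is a vector $x$ such that $\{n\ge0:T^nx\in U\}$ has positive lower density for every nonempty open set $U$. Using upper density instead defines *$\mathcal U$-frequent hypercyclicity*. Using upper Banach density defines *reiterative hypercyclicity*.

**Theorem.** *The following are equivalent.*

1. *$B_w$ is frequently hypercyclic on $\ell^p(I)$.*
2. *$B_w$ is $\mathcal U$-frequently hypercyclic on $\ell^p(I)$.*
3. *$B_w$ is reiteratively hypercyclic on $\ell^p(I)$.*
4. *$\sum_{n\ge1}(w_1\cdots w_n)^{-p}<\infty$ and, if $I=\mathbb Z$, also $\sum_{n\ge1}(w_{-1}\cdots w_{-n})^p<\infty$.*

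The equivalence of 1, 2 and 4 is the main theorem of Bayart and Ruzsa [2, Theorems 3 and 4]. Condition 3 was added by Bès, Menet, Peris and Puig [3]. The implications $1\Rightarrow2\Rightarrow3$ are trivial. The implication $4\Rightarrow1$ is usually deduced from the Frequent Hypercyclicity Criterion [1, 4]. The difficulty is the necessity of 4.

### Previous proofs

The proof of necessity in [2] starts from a return set $A$ of upper density $\delta>0$ and has four steps.

- A diagonal extraction makes the densities of all the sets $A\cap(A-k)$ exist along one subsequence.
- A second-moment estimate and a maximal-family argument show that the set of $k$ for which this density exceeds $\delta^2/2$ is syndetic, that is, has bounded gaps [2, Theorem 8].
- A divergent series whose consecutive terms have bounded ratios in one direction still diverges along a syndetic set.
- A double count gives a contradiction [2, Corollary 9].

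Charpentier, Grosse-Erdmann and Menet [5] reorganized this proof and extended it to spaces with a boundedly complete unconditional basis, using the same syndeticity theorem. The method is also used in [10, Lemma 2.2], in [13, Theorem 3.13] and, in December 2026, in [6, Lemma 2.1]. It is the simplest previous proof that I know.

There is also a route through invariant measures. A shift on $\ell^p$ with a nontrivial invariant probability measure satisfies 4; see [10, Proposition 2.1], whose proof uses the method above, and [14, Theorem 21.1]. This route first requires the construction of an invariant measure from an orbit, as in [7, 8].

### What is new

The theorem is known, and the contribution is the proof of necessity in Section 2. It replaces all four steps above by inequality (2). It estimates no correlations $|A\cap(A-k)|$, and it uses no syndetic sets, Cauchy–Schwarz inequality, subsequences, compactness or measures. It treats both series in condition 4 and both index sets at once, and it gives the Banach density statement with no extra work.

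Section 3 is the standard reduction to the lemma of Section 2. Section 4 constructs a frequently hypercyclic vector explicitly, so that the Frequent Hypercyclicity Criterion is not needed either. The separate results of [2] on $c_0$ are not discussed here.

## 2. The key lemma

For upper density, the following statement is the part of [2, Corollary 9] that is used in [2].

**Lemma.** *Let $K\ge1$ and $C>0$. Let $(v_k)_{k\in\mathbb Z}$ be nonnegative numbers with $v_{k-1}\le Kv_k$ for all $k$ and $\sum_kv_k=\infty$. If $A\subset\mathbb Z$ satisfies*
$$\sum_{a\in A}v_{a-n}\le C\qquad\text{for all }n\in A,$$
*then $A$ has upper Banach density zero.*

**Proof.** Define $f:\mathbb Z\to[0,\infty]$ by $f(n)=\sum_{a\in A}v_{a-n}$. Then $f\le C$ on $A$, and $f(n+1)\le Kf(n)$ for all $n$. If $t\ge0$ is an integer and $\operatorname{dist}(n,A)\le t$, then $n+t$ lies between $0$ and $2t$ steps to the right of a point of $A$. Hence
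$$\operatorname{dist}(n,A)\le t\quad\Longrightarrow\quad f(n+t)\le CK^{2t}.\tag{1}$$

Since $\sum_kv_k=\infty$, we can choose integers $0=t_1<t_2<\cdots$ one after another so that
$$V_j:=\sum_{|k|\le t_{j+1}}v_{k-t_j}\ \ge\ 2^jCK^{2t_j}.$$
Consider the moving averages
$$\varphi_j(n)=\frac1{V_j}\sum_{|k|\le t_{j+1}}v_{k-t_j}\,\mathbf 1_A(n+k).$$
They take values in $[0,1]$, and they have two further properties.

- If $\operatorname{dist}(n,A)\le t_j$, then $\varphi_j(n)\le f(n+t_j)/V_j\le2^{-j}$, by (1).
- If $\operatorname{dist}(n,A)>t_{j+1}$, then $\varphi_j(n)=0$.

For a given $n$, these two cases cover every $j$ with at most one exception. Therefore
$$\sum_{j\ge1}\varphi_j(n)\le2\qquad\text{for every }n\in\mathbb Z.\tag{2}$$

Let $J$ be a finite interval of integers. The sum $\sum_{n\in J}\varphi_j(n)$ is a weighted average of the numbers $|A\cap(J+k)|$ with $|k|\le t_{j+1}$, so it is at least $|A\cap J|-t_{j+1}$. Summing over $j=1,\dots,m$ and using (2), we get
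$$m\bigl(|A\cap J|-t_{m+1}\bigr)\le2|J|.$$
Thus the upper Banach density of $A$ is at most $2/m$, for every $m$. $\square$

## 3. Necessity: $3\Rightarrow4$

We first move the weights from the operator into the norm, as in [12, Section 4.1]. Put $v_0=1$ and, for $k\ge1$,
$$v_k=(w_1\cdots w_k)^{-p},\qquad
v_{-k}=\begin{cases}(w_0w_{-1}\cdots w_{-k+1})^p&\text{if }I=\mathbb Z,\\[2pt] 0&\text{if }I=\mathbb Z_+.\end{cases}$$
Condition 4 says exactly that $\sum_{k\in\mathbb Z}v_k<\infty$.

We have $v_k=w_{k+1}^pv_{k+1}$ for $k\in I$. Hence $v_{k-1}\le Kv_k$ for all $k\in\mathbb Z$, with $K=\max(1,\sup_kw_k^p)$.

Let $X$ be the Banach space of sequences $x=(x_k)_{k\in I}$ with
$$\|x\|^p=\sum_{k\in I}v_k|x_k|^p<\infty,$$
and let $(Bx)_k=x_{k+1}$. The map $\Phi x=(v_k^{1/p}x_k)_{k\in I}$ is an isometry of $X$ onto $\ell^p(I)$, and $B_w\Phi=\Phi B$. So we may work with $B$ on $X$ from now on.

Suppose that $B$ is reiteratively hypercyclic. Then for some $x\in X$ the set
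$$A=\{n\ge0:\|B^nx-2e_0\|<1\}$$
has positive upper Banach density. Looking at coordinate $0$ gives $|x_a|>1$ for all $a\in A$. Hence, for $n\in A$,
$$\sum_{a\in A}v_{a-n}\le\sum_{k\in I}v_k|x_{n+k}|^p=\|B^nx\|^p\le3^p.$$
By the Lemma, $\sum_kv_k$ cannot diverge. $\square$

The last inequality is also the starting point of [2], and goes back to [1, 11].

## 4. Sufficiency: $4\Rightarrow1$

We build the vector as a sum of small periodic vectors with rapidly growing periods. This is in the spirit of the periodic-point criterion of Grivaux, Matheron and Menet [9, Theorem 5.31].

Assume $\sum_kv_k<\infty$. Every bounded sequence on $\mathbb Z$ then defines an element of $X$ by restriction to $I$, and restriction commutes with $B$.

**The vector.** Take a countable dense subset of $X$ consisting of finitely supported sequences, extended by zero to $\mathbb Z$. List it as $(y_j)_{j\ge1}$, with each element occurring infinitely often. Choose integers $r_j\ge1$ such that $y_j$ is supported in $[-r_j,r_j]$ and $\|y_j\|_\infty^p\sum_{|k|>r_j}v_k\le2^{-jp}$. Then
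$$\|u\|\le2^{-j}\quad\text{whenever }\|u\|_\infty\le\|y_j\|_\infty\text{ and }u=0\text{ on }[-r_j,r_j].\tag{3}$$

Put $q_0=1$ and $q_j=100\,r_jq_{j-1}$. Let $z_j$ consist of disjoint copies of $y_j$ centred at the odd multiples of $q_j$:
$$z_j(k)=\sum_{l\in2\mathbb Z+1}y_j(k-lq_j).$$
This sequence has period $2q_j$. Set
$$P_j=\{q_j,3q_j,5q_j,\dots\},\qquad D_j=\{n\in\mathbb Z:\operatorname{dist}(n,P_j)\le2r_j\}.$$
If $n\in P_j$, then $B^nz_j-y_j$ consists of the copies of $y_j$ centred at the nonzero even multiples of $q_j$, so it vanishes on $[-r_j,r_j]$. If $n\ge0$ and $n\notin D_j$, then $B^nz_j$ vanishes on $[-r_j,r_j]$. Hence (3) gives
$$\|B^nz_j-y_j\|\le2^{-j}\quad(n\in P_j),\qquad\|B^nz_j\|\le2^{-j}\quad(n\in\mathbb Z_+\setminus D_j).\tag{4}$$
Taking $n=0$ shows that $\|z_j\|\le2^{-j}$. So $x=\sum_{j\ge1}z_j$ converges in $X$.

**Its orbit.** Let $A_j=P_j\setminus\bigcup_{i>j}D_i$, and let $n\in A_j$. For $i<j$, the period $2q_i$ divides $n$, so $B^nz_i=z_i$. By (4),
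$$\|B^nx-(x+y_j)\|\le\|B^nz_j-y_j\|+\sum_{i>j}\|B^nz_i\|+\sum_{i\ge j}\|z_i\|\le2^{2-j}.$$
By the choice of $(y_j)$, every nonempty open set contains the closed ball with centre $x+y_j$ and radius $2^{2-j}$ for some $j$. It therefore remains to show that each $A_j$ has positive lower density.

**The densities.** The set $D_i$ is a union of intervals of at most $5r_i$ integers each. The interval centred at $lq_i$ lies to the right of $lq_i/2$, so at most $2N/q_i$ of these intervals meet $[0,N)$. Thus, for every $N$,
$$\Bigl|[0,N)\cap\bigcup_{i>j}D_i\Bigr|\le\sum_{i>j}\frac{10\,r_iN}{q_i}=\sum_{i>j}\frac{N}{10\,q_{i-1}}\le\frac N{5q_j}.$$
Since $P_j$ has density $1/(2q_j)$, the lower density of $A_j$ is at least $\frac1{2q_j}-\frac1{5q_j}>0$. So $B$ is frequently hypercyclic, and the Theorem is proved. $\square$

## References

1. F. Bayart and S. Grivaux, *Frequently hypercyclic operators*, Trans. Amer. Math. Soc. 358 (2006), 5083–5117.
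2. F. Bayart and I. Z. Ruzsa, *Difference sets and frequently hypercyclic weighted shifts*, Ergodic Theory Dynam. Systems 35 (2015), 691–709; arXiv:1305.2325.
3. J. Bès, Q. Menet, A. Peris and Y. Puig, *Recurrence properties of hypercyclic operators*, Math. Ann. 366 (2016); arXiv:1410.1349.
4. A. Bonilla and K.-G. Grosse-Erdmann, *Frequently hypercyclic operators and vectors*, Ergodic Theory Dynam. Systems 27 (2007), 383–404.
5. S. Charpentier, K.-G. Grosse-Erdmann and Q. Menet, *Chaos and frequent hypercyclicity for weighted shifts*, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1911.09186.
6. X. Chen, J.-T. Dong and Z.-H. Zhou, *Frequently hypercyclic backward shifts on lattice graphs*, arXiv:2612.03317.
7. S. Grivaux and A. López-Martínez, *Recurrence properties for linear dynamical systems: an approach via invariant measures*, J. Math. Pures Appl. 169 (2023).
8. S. Grivaux and É. Matheron, *Invariant measures for frequently hypercyclic operators*, Adv. Math. 265 (2014); arXiv:1403.4555.
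9. S. Grivaux, É. Matheron and Q. Menet, *Linear dynamical systems on Hilbert spaces: typical properties and explicit examples*, Mem. Amer. Math. Soc. 269 (2021); arXiv:1703.01854.
10. S. Grivaux, É. Matheron and Q. Menet, *Orthogonality of invariant measures for weighted shifts*, arXiv:2312.13920.
11. K.-G. Grosse-Erdmann and A. Peris, *Frequently dense orbits*, C. R. Math. Acad. Sci. Paris 341 (2005), 123–128.
12. K.-G. Grosse-Erdmann and A. Peris Manguillot, *Linear Chaos*, Springer, 2011.
13. Q. Menet and D. Papathanasiou, *Dynamics of weighted shifts on $\ell^p$-sums and $c_0$-sums*, arXiv:2408.11153.
14. G. Zhao, *Stochastic operator algebras: intrinsic cumulant geometry*, arXiv:2606.29292.
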